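\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\cyc}{cyc}

\title{Leftmost cusps and the Khovanov bound for Legendrian links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Legendrian link, Khovanov homology, enhanced state, spanning tree}

\begin{document}

\begin{abstract}
We read Ng's bound for the Thurston--Bennequin number directly off the
Khovanov complex of a front, by locating the leftmost point of each
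circle in a state. The same count gives a short proof of Wu's spanning
tree conditions for equality. Neither proof uses an induction on fronts
or an isotopy.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Khovanov \cite{Kh} assigned to each oriented link $L$ a family of abelian
groups $\mathcal{H}^{i,j}(L)$, indexed by a homological degree $i$ and a
quantum degree $j$, from which the Jones polynomial is recovered as an
Euler characteristic. Ng \cite{Ng1} discovered that these groups restrict
the Legendrian representatives of $L$. See \cite{STOAT,Zh} for recent
accounts of his result. Wu \cite{Wu} derived it again from the spanning
tree model of Champanerkar--Kofman \cite{CK} and Wehrli \cite{We}, which
grew out of work of Thistlethwaite \cite{Th}, and he found conditions for
the bound to be attained.

The purpose of this paper is to give simpler proofs of both theorems of
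\cite{Wu}. All homology is taken over $\Z$.

\begin{theorem}[Ng \cite{Ng1}]\label{bound}
The Thurston--Bennequin number of an oriented Legendrian link $L$ in the
standard contact $\R^3$ satisfies
\begin{equation}\label{ineq}
tb(L)\leq\min\{\,j-i \mid \mathcal{H}^{i,j}(L)\neq0\,\}.
\end{equation}
\end{theorem}

The terms good and bad in the next statement are recalled in
Definition~\ref{goodbad}.

\begin{theorem}[Wu \cite{Wu}]\label{sharp}
Let $L$ have a connected front $F$, with Tait graph $G$.

{\rm(i)} Equality in \eqref{ineq} requires that $G$ have a good spanning
tree.

{\rm(ii)} Equality holds in \eqref{ineq} whenever, for some integer $v$,
the good $v$--spanning trees of $G$ outnumber the bad $(v+2)$--spanning
trees.
\end{theorem}

With the fronts constructed in \cite{Ng1}, one obtains the usual
consequence.

\begin{corollary}[Ng \cite{Ng1}]\label{alt}
Every alternating link has a Legendrian representative for which
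\eqref{ineq} is an equality.
\end{corollary}

The three proofs of Theorem~\ref{bound} known to us are all inductions on
fronts. The shortest, in \cite{Ng1}, removes the rightmost crossing. It
uses Reidemeister~I invariance if that crossing is a kink. Otherwise it
uses the skein exact sequence, and one of the two resolutions then has two
cusps too many. These are removed by finding a shortest zigzag, clearing
it by an isotopy and destabilizing. The proof in \cite{Ng2} rests on
Rutherford's procedure \cite{Ru} for simplifying fronts by skein moves and
Legendrian isotopies. The proof in \cite{Wu}, the only one of the three
that yields Theorem~\ref{sharp}, combines the spanning tree model with an
induction in seven cases, which uses Bennequin's inequality, planar
duality and Ng's zigzag argument.

We leave the front fixed and do not try to remove the extra cusps. Only
one cusp on each circle of a state matters, namely the leftmost. If an
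enhanced state has $j-i<tb(L)$, then it has more circles labeled $X$ than
the front has left cusps, so one of these circles has its leftmost point
at a spliced crossing. A single filtration cancels all such enhanced
states. This proves Theorem~\ref{bound} from the definition of the
Khovanov complex and the formula for $tb$ alone. For Theorem~\ref{sharp}
we quote the spanning tree model, as Wu does, and replace his induction by
a count of the leftmost points in one state.

Several ingredients have precedents. Working from the right, and singling
out the crossings that become kinks, is Ng's idea \cite{Ng1}. The pairs we
cancel are those in Khovanov's proof of Reidemeister~I invariance
\cite{Kh}. Ordered cancellations of this general kind appear in \cite{CK},
in Bar-Natan's algorithm \cite{BN} and, closest to ours, in Kelom\"aki's
lexicographic Morse matching \cite{Ke}. The description of activity by
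chords is due to Champanerkar, Kofman and Stoltzfus \cite{CKS}, and
Tabachnikov \cite{Ta} used state sums on fronts to prove polynomial bounds
for $tb$. What we add is the count of leftmost points, which takes the
place of the geometric steps in the earlier proofs.

\section{The Khovanov complex and its spanning tree model}\label{model}

This section fixes notation and recalls known facts. Theorem~\ref{bound}
needs only the next two paragraphs.

Let $D$ be an oriented link diagram with crossings $1,\dots,n$, of which
$n_-$ are negative, and let $w(D)$ be its writhe. A \emph{state} is the
collection of circles obtained by giving each crossing its $A$--splicing
or its $B$--splicing (the $0$-- and $1$--resolutions of \cite{Kh}). An
\emph{enhanced state} $g$ is a state with each circle labeled $1$ or $X$.
Let $b(g)$ be its number of $B$--splicings, and let $p(g)$ be its number
of $1$--circles minus its number of $X$--circles. The Khovanov complex
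$\mathcal{K}(D)$ is the free abelian group on the enhanced states, graded
by
\begin{equation}\label{gradings}
i=b-n_-,\qquad j-i=p+w(D).
\end{equation}

The differential is $\partial g=\sum_e\pm\partial_eg$, summed over the
$A$--spliced crossings of $g$, with signs that make $\partial^2=0$. The
map $\partial_e$ changes the splicing at $e$ to $B$ and keeps the labels
of the circles that do not pass through $e$. If two circles merge, their
labels are multiplied in $\Z[X]/(X^2)$. If a circle splits, one applies
\begin{equation}\label{Delta}
\Delta(1)=1\otimes X+X\otimes1,\qquad \Delta(X)=X\otimes X.
\end{equation}
So $\partial$ raises $b$ by one and lowers $p$ by one. Its homology is
$\mathcal{H}$.

Now suppose that $D$ is connected, and color its complementary regions in
$S^2$ like a checkerboard. The \emph{Tait graph} $G$ has the black regions
as vertices and the crossings as edges. Let $T$ be a spanning tree of $G$.
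For $e\in T$, the set $\cut(T,e)$ consists of the edges running between
the two components of $T\setminus e$. For $e\notin T$, the set $\cyc(T,e)$
is the cycle in $T\cup e$. In either case $e$ is \emph{active} if it is
the least element of this set.

Splice the crossings in $T$ so as to join the black regions, and the other
crossings so as to separate them. The resulting state $s_T$ is a single
circle, since it bounds a black disk which is a thickening of $T$. Let
$\alpha(T)$ and $\beta(T)$ be the numbers of active crossings that are
$A$--spliced and $B$--spliced in $s_T$, and put
\[
u(T)=\alpha(T)-\beta(T),\qquad
v(T)=\text{the number of $A$--splicings in }s_T .
\]

\begin{theorem}[Champanerkar and Kofman \cite{CK}, Wehrli \cite{We}]
\label{trees}
For any connected diagram $D$ with ordered crossings, $\mathcal{K}(D)$ is
homotopy equivalent, as a bigraded complex over $\Z$, to a free complex
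$\mathfrak{C}(D)$ with two generators $T_\pm$ for each spanning tree $T$,
in degrees
\[
b(T_\pm)=n+u(T)-v(T),\qquad p(T_\pm)=u(T)\pm1 .
\]
\end{theorem}

\begin{remark}
In the letters of \cite{Wu}, $\alpha=\#L+\#\overline{l}$,
$\beta=\#l+\#\overline{L}$ and
$v=\#L+\#D+\#\overline{l}+\#\overline{d}$, so our $u$ and $v$ agree with
his. The form of Theorem~\ref{trees} given here is Theorem~2.2 in the
arXiv version of \cite{We}. There the crossings are numbered in reverse,
and $u(T)$ and $n-v(T)$ are written $w(D_S)$ and $r(D,S)$.
\end{remark}

At each crossing, join the two strands of $s_T$ by a short \emph{chord}.
Two chords are \emph{linked} if their ends alternate around $s_T$.

\begin{lemma}[Champanerkar, Kofman and Stoltzfus \cite{CKS}]\label{chords}
If $e$ is active and the chords of $e$ and $f$ are linked, then $e<f$.
\end{lemma}

\begin{proof}
The chords of edges in $T$ lie in the black disk, and the others lie in
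the complementary disk. Disjoint chords in one disk are not linked, so a
linked pair consists of some $e_1\in T$ and some $e_2\notin T$. The chord
of $e_1$ cuts the black disk into thickenings of the two components of
$T\setminus e_1$, and the chord of $e_2$ has one end on each. Hence
$e_2\in\cut(T,e_1)$ and $e_1\in\cyc(T,e_2)$, and the larger of $e_1,e_2$
is not active.
\end{proof}

\section{Legendrian fronts and leftmost cusps}\label{fronts}

We use the contact form $dz-y\,dx$. The front $F$ of $L$, its image in the
$xz$--plane, has no vertical tangents. The local minima of $x$ on it are
the left cusps $\prec$, and the local maxima are the right cusps $\succ$.
We regard $F$ as a link diagram in which the strand of lesser slope passes
over. If $C(F)$ is the number of left cusps, then
\begin{equation}\label{tb}
tb(L)=w(F)-C(F).
\end{equation}

We take $F$ to be generic, so that its crossings and cusps have distinct
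$x$--coordinates, and we number the crossings $1,\dots,n$ from left to
right. The $A$--splicing replaces a crossing $\times$ by two strands
$\asymp$ running from left to right. The $B$--splicing replaces it by two
cusps ${\succ}\,{\prec}$. The splicings are made within disjoint thin
vertical strips that contain no cusps of $F$.

Each circle of a state has a unique leftmost point, where we say that it
\emph{starts}. This point is either a left cusp of $F$ or the cusp $\prec$
of a $B$--spliced crossing $e$. In the second case we say that the circle
starts at $e$. Since the circles are disjoint,
\begin{equation}\label{count}
\text{\emph{in any state, all but at most $C(F)$ circles start at
crossings.}}
\end{equation}

\begin{definition}
A crossing $e$ is \emph{capped} in a state $s$ if a circle starts at $e$
when $e$ is $B$--spliced and the other crossings are spliced as in $s$.
\end{definition}

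A circle starting at $e$ meets no crossing to the left of $e$. So whether
$e$ is capped depends only on the splicings to the right of $e$.

\begin{lemma}\label{cap}
Let $e$ be capped and $A$--spliced. Changing its splicing to $B$ splits a
circle in two, one with the old starting point and one starting at $e$.
The set of capped crossings does not change.
\end{lemma}

\begin{proof}
After the change, the circle starting at $e$ misses the cusp $\succ$ at
$e$, which lies further left. So that cusp is on a second circle. Undoing
the change merges the two, and the merged circle starts where the second
did. This is the first assertion. The change cannot affect whether a
crossing $f\geq e$ is capped. To test a crossing $f<e$, give it the
$B$--splicing. Then $e$ is still capped, and by the first assertion the
change at $e$ does not affect whether a circle starts at $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
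By \eqref{gradings} and \eqref{tb}, we must show that $\mathcal{K}(F)$ has
no homology in degrees $p<-C(F)$. For an enhanced state $g$, put
\begin{align*}
S(g)&=\{\text{$B$--spliced crossings at which no $X$--circle starts}\},\\
N(g)&=\{\text{capped crossings}\}\setminus S(g).
\end{align*}
Thus $e\in N(g)$ means either that $e$ is capped and $A$--spliced, or that
an $X$--circle starts at $e$. In the first case, define $\sigma_eg$ by
changing $e$ to $B$, labeling the circle that starts at $e$ with $X$, and
keeping the label at every other starting point. By Lemma~\ref{cap},
$\sigma_e$ is a bijection from the enhanced states in the first case to
those in the second, and it preserves $S$ and $N$.

Give $g$ the weight $\sum_{f\in S(g)}2^f$, and let $g'$ be a term of
$\partial_eg$. Circles starting to the right of $e$ are untouched by
$\partial_e$, so $S(g)$ and $S(g')$ contain the same crossings $f>e$. Also
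$e\notin S(g)$. If $e\in S(g')$, then $g'$ has greater weight than $g$,
because $2^e>\sum_{f<e}2^f$. If $e\notin S(g')$, then an $X$--circle of
$g'$ starts at $e$. So $e$ is capped, and $g'=\sigma_eg$, because by
\eqref{Delta} the only term of $\Delta(a)$ with second factor $X$ is
$a\otimes X$. Hence $\partial$ never lowers the weight, and its
weight-preserving part is the differential
\[
\partial_0g=\sum_{e\text{ capped and $A$--spliced}}\pm\,\sigma_eg .
\]

The complex $(\mathcal{K}(F),\partial_0)$ splits as a direct sum according
to the set $N$. If $N$ contains a crossing $e$, the corresponding summand
is the mapping cone of the isomorphism $\pm\sigma_e$ from its part with
$A$ at $e$ to its part with $B$ at $e$, so it is acyclic. If $N$ is empty,
no $X$--circle starts at a crossing, so $p\geq-C(F)$ by \eqref{count}.
Therefore $\partial_0$ has no homology in degrees $p<-C(F)$. The weight
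filtration is finite, so the same holds for $\partial$.
\end{proof}

We now apply \eqref{count} to spanning trees. The second inequality below
is Proposition~3.1 of \cite{Wu}, and the first strengthens it.

\begin{proposition}\label{active}
If $F$ is connected, then every spanning tree $T$ of its Tait graph
satisfies $\beta(T)\leq C(F)-1$. In particular, $u(T)\geq1-C(F)$.
\end{proposition}

\begin{proof}
Let $P$ be the set of active crossings that are $B$--spliced in $s_T$.
Draw $s_T$ abstractly as the boundary of a round disk, with straight
chords. By Lemma~\ref{chords} no two chords of $P$ meet, so they cut the
disk into $\beta(T)+1$ cells. Changing the splicings at $P$ to $A$ is
surgery along these chords. It gives a state whose $\beta(T)+1$ circles
correspond to the boundaries of the cells.

Suppose that one of these circles, $Z$, starts at a crossing $f$. Then
$f\notin P$, and $Z$ contains only one of the two cusps at $f$. So the
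chord of $f$ has exactly one end in the cell of $Z$, and it leaves this
cell across the chord of some $e\in P$. Lemma~\ref{chords} gives $e<f$.
But $Z$ passes through $e$, so it cannot start at $f$. Thus no circle of
this state starts at a crossing, and \eqref{count} gives
$\beta(T)+1\leq C(F)$.
\end{proof}

\begin{definition}[Wu \cite{Wu}]\label{goodbad}
A spanning tree $T$ is \emph{good} when $u(T)=1-C(F)$, \emph{bad} when
$u(T)=2-C(F)$, and a \emph{$v$--spanning tree} when $v(T)=v$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Equality in \eqref{ineq} means that there is homology in degree $p=-C(F)$.
By Theorem~\ref{trees} and Proposition~\ref{active}, the complex
$\mathfrak{C}(F)$ is zero in lower degrees. Its generators with $p=-C(F)$
are the $T_-$ with $T$ good, and those with $p=1-C(F)$ are the $T_-$ with
$T$ bad. The differential raises $b=n+u-v$ by one, so it sends the bad
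$(v+2)$--spanning trees into the span of the good $v$--spanning trees.
The homology in degree $p=-C(F)$ is therefore
\[
\bigoplus_v\operatorname{coker}\bigl(
\Z\langle\text{bad $(v+2)$--spanning trees}\rangle\longrightarrow
\Z\langle\text{good $v$--spanning trees}\rangle\bigr).
\]
This group is zero if there is no good tree, and it has positive rank
under the hypothesis of (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{alt}]
From a connected reduced alternating diagram, Ng \cite[Section~3]{Ng1}
constructs a front $F$ of the same link whose all-$A$ state has $C(F)$
circles, with the two strands at each crossing on different circles. For a
disconnected diagram, place the fronts of the pieces side by side. As in
the standard argument for adequate diagrams \cite[Section~7.7]{Kh}, label
every circle of the all-$A$ state with $X$. The result is a cycle because
$X^2=0$, and it is not a boundary because $b=0$. It has $p=-C(F)$, so
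\eqref{ineq} is an equality.
\end{proof}

\end{document}
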